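\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}

\title{A Short Solution of the Multi-shop Ski Rental Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{multi-shop ski rental} problem, a consumer commits to one of $n$ shops, each with its own renting and buying price, and then decides when to buy. Ai, Wu, Huang, Huang, Tang and Li showed that her optimal mixed strategy is unique, has a piecewise exponential density, uses one shop at each buying time, and can be computed in linear time. We give a short, self-contained proof of these results. The proof builds the adversary's strategy first, from a single differential equation whose right-hand side is the upper envelope of $n$ lines. The consumer's strategy is then forced by the case of equality in the resulting lower bound, and computing it amounts to finding the envelope.
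\end{abstract}

\section{INTRODUCTION}

A skier who does not know how long her trip will last must decide when to stop renting and buy. This is the ski rental problem (\texttt{SR}). A strategy is judged by its \emph{competitive ratio}: the worst-case ratio of its expected cost to the cost of someone who knows the length of the trip.

The \emph{multi-shop ski rental problem} (\texttt{MSR}) of Ai et al.~\cite{ai} adds a choice of place. There are several shops, a lower rent comes with a higher buying price, and the consumer must stay with the shop she picks on arrival. The model describes, for instance, the choice among cloud vendors with different price plans. The main result of~\cite{ai} is a complete description of the optimal mixed strategy, together with a linear time algorithm. In this paper we prove that result by a much shorter route.

\subsection{Related Work}

Karlin et al.~\cite{kmrs} introduced \texttt{SR}, and Karlin et al.~\cite{kmmo} found its optimal randomized ratio $e/(e-1)$. Lotker et al.~\cite{lotker} treat the multislope problem. They split the cost into accumulated rent and purchases, and solve differential equations that keep the ratio constant. The last step of our proof does the same. Wang et al.~\cite{wang} study \texttt{MSR} with predictions. Li et al.~\cite{li} give an optimal algorithm for a combinatorial rental problem and report that it extends to \texttt{MSR}; we know that work only from its abstract.

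The closest work is the original proof in~\cite{ai}, which is the only proof of the structure theorem that we know. It starts from an optimal strategy and modifies it. A perturbation argument with three cases shows that the ratio is constant, and an exchange argument orders the shops. The breakpoints are then located by a multivariate optimization, justified by concavity lemmas and a nested induction. Nature's optimal strategy is stated afterwards, without proof, in terms of those breakpoints.

Our general tools are standard. The lower bound is Yao's averaging argument~\cite{yao}, and its case of equality is complementary slackness (see~\cite{bn} for duality in ski rental). For one shop, our weights reduce to the familiar exponential distribution that makes all buying times equally costly. The envelope is computed by the usual stack scan for convex hulls~\cite{graham,andrew}.

\subsection{Our Contributions}

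The new observation is that nature's strategy can be written down \emph{before} anything is known about the consumer's strategy or its breakpoints. This has the following consequences.
\begin{enumerate}
\item We prove the structure theorem (Theorem~1 of~\cite{ai}) with three short lemmas of calculus. One inequality yields the constant ratio, the order of the shops and the bound on the buying time. We need no perturbation, exchange or dominance argument, and no minimax theorem.
\item The same proof gives existence and uniqueness among \emph{all} probability distributions on the consumer's actions, and a one-line equation for the optimal ratio.
\item The linear time algorithm (Theorem~2 of~\cite{ai}) becomes an envelope computation, with no optimization over breakpoints. Nature's optimal strategy (Theorem~3 of~\cite{ai}) comes out of the construction.
\end{enumerate}
We use no result of~\cite{ai}. Its extensions with switching costs and entry fees are not treated here.

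\section{BASIC PROBLEM}

Shop $j\in[n]=\{1,\dots,n\}$ charges $r_j$ per unit time for renting and $b_j$ for buying. As in~\cite{ai}, time is continuous and the prices satisfy
\[
0<r_1<\dots<r_n,\qquad b_1>\dots>b_n>0 .
\]
We set up the game, characterize the consumer's optimal strategy in Theorem~\ref{thm:main}, compute it in Theorem~\ref{thm:alg}, and describe nature's strategy in Theorem~\ref{thm:nature}.

\subsection{Formulation}

An \emph{action} of the consumer is a pair $(j,x)\in[n]\times[0,\infty]$: she rents at shop $j$ and buys there at time $x$. Nature picks a stopping time $y\in(0,\infty]$. The consumer's cost and the offline optimum are
\[
c_j(x,y)=r_j\min\{x,y\}+b_j\one[x\le y],\qquad
\OPT(y)=r_1\min\{y,B\},\quad\text{where } B=b_n/r_1 .
\]
A \emph{strategy} $\bp$ is any Borel probability distribution on actions, and $(J,X)$ denotes an action drawn from it. Its expected cost and competitive ratio are
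\[
C(\bp,y)=\E\,c_J(X,y),\qquad \Lambda(\bp)=\sup_{y}\frac{C(\bp,y)}{\OPT(y)} .
\]
A strategy is \emph{optimal} if it minimizes $\Lambda$. Note that $C(\bp,y)$ is nondecreasing in $y$.

To each shop we attach a line, and we write $h$ for the upper envelope of these lines:
\[
\ell_j(u)=\frac{1-r_ju}{b_j},\qquad h(u)=\max_{j\in[n]}\ell_j(u).
\]

\subsection{Optimal Strategy of the Consumer}

\begin{theorem}\label{thm:main}
The consumer has exactly one optimal strategy $\bp^*$. Write $\lambda$ for its ratio.
\begin{itemize}
\item[(a)] $C(\bp^*,y)=\lambda\,\OPT(y)$ for every $y$. In particular, $C(\bp^*,y)/(r_1y)=\lambda$ on $(0,B]$.
\item[(b)] There are breakpoints $B=d_1\ge d_2\ge\dots\ge d_{n+1}=0$ and constants $\alpha_j>0$ such that $\bp^*$ is given by the densities
\[
p_j^*(x)=\begin{cases}\alpha_je^{r_jx/b_j},&x\in(d_{j+1},d_j),\\ 0,&\text{otherwise,}\end{cases}
\]
and
\begin{equation}\label{eq:alpha}
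\alpha_jb_je^{r_jd_j/b_j}=\alpha_{j-1}b_{j-1}e^{r_{j-1}d_j/b_{j-1}},\qquad j=2,\dots,n .
\end{equation}
\item[(c)] $\lambda$ is the unique number greater than $1$ with $\displaystyle\int_0^{1/(\lambda r_1)}\frac{\mathrm{d}u}{h(u)}=B$.
\end{itemize}
\end{theorem}

The theorem follows from three lemmas, which are proved in full in Appendix~\ref{app:main}.

Here is the idea. Let nature weight the stopping times by a measure $w$, and put $F(x)=\int\min\{x,y\}\ud w(y)$. The action $(j,x)$ then has weighted cost $r_jF(x)+b_jF'(x)$, while the offline optimum has weighted cost $r_1F(B)$. For a good lower bound, $F$ should grow as slowly as it can while every action still costs at least $1$. This is the equation $F'=h(F)$.

Given such an $F$, call the action $(j,x)$ \emph{tight} if $x\le B$ and $r_jF(x)+b_jF'(x)=1$. As $F$ increases, it passes along the envelope from steeper lines to flatter ones, so the shops are tight in decreasing order of index.

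\begin{lemma}\label{lem:curve}
There is a function $F:[0,B]\to[0,1/r_1)$ with $F(0)=0$ and $F'=h(F)$. Its derivative is continuous, positive and strictly decreasing, and $r_jF+b_jF'\ge1$ for all $j$. Moreover, there are breakpoints $B=d_1\ge\dots\ge d_{n+1}=0$ such that $(j,x)$ is tight for all $x\in(d_{j+1},d_j)$ and for no $x\notin[d_{j+1},d_j]$.
\end{lemma}

From now on let $\lambda=1/(r_1F(B))$. Let $w$ be the finite measure on $(0,\infty]$ with tails
\begin{equation}\label{eq:w}
w([t,\infty])=F'(\min\{t,B\}),\qquad t>0 .
\end{equation}
It gives positive mass to every open subinterval of $(0,B)$, no mass to $[B,\infty)$, and mass $F'(B)$ to the point $\infty$. Averaging against $w$ gives the lower bound and tells us when it is attained.

\begin{lemma}\label{lem:bound}
Every strategy has $\Lambda(\bp)\ge\lambda$. Equality holds if and only if
\begin{itemize}
\item[(i)] the action $(J,X)$ is tight almost surely, and
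\item[(ii)] for some constant $K$, we have $C(\bp,y)=Ky$ for all $y\in(0,B]$.
\end{itemize}
In that case $K=\lambda r_1$ and $C(\bp,y)=\lambda\,\OPT(y)$ for every $y$.
\end{lemma}

Condition (i) says where to buy, and condition (ii) then says when. Outside the breakpoints, define step functions on $[0,B]$ by $b(x)=b_j$ and $\rho(x)=r_j/b_j$ for $x\in(d_{j+1},d_j)$.

\begin{lemma}\label{lem:solve}
Exactly one strategy satisfies (i) and (ii). It uses shop $j$ when $X\in(d_{j+1},d_j)$, and $X$ has density $g(x)/b(x)$ on $[0,B]$, where $K>0$ is the normalizing constant in
\begin{equation}\label{eq:g}
g(x)=K\exp\Big(-\int_x^B\rho(t)\ud t\Big).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:bound} and~\ref{lem:solve}, the least ratio is $\lambda$, exactly one strategy attains it, and (a) holds. By~\eqref{eq:g}, on the closed interval $[d_{j+1},d_j]$ we can write $g(x)=\alpha_jb_je^{r_jx/b_j}$ with $\alpha_j>0$, even if the interval is a single point. This gives the densities in (b), and both sides of~\eqref{eq:alpha} equal $g(d_j)$. Finally, $\int_0^{F(B)}\mathrm{d}u/h(u)=B$ because $F'=h(F)$, and $h>0$ on $[0,1/r_1)$. This is (c).
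\end{proof}

For $n=1$, part (c) reads $-\ln(1-1/\lambda)=1$, which gives the classical ratio $e/(e-1)$.

\subsection{Computing the Optimal Strategy}

We take the shops in the sorted order above, and count arithmetic operations, comparisons, $\exp$ and $\ln$ at unit cost.

\begin{theorem}\label{thm:alg}
The numbers $d_j$, $\alpha_j$ and $\lambda$ of Theorem~\ref{thm:main} can be computed in $O(n)$ time and space.
\end{theorem}

For $i<j$, the difference $\ell_i-\ell_j$ is strictly increasing and vanishes at
\[
u_{ij}=\frac{b_i-b_j}{r_jb_i-r_ib_j}>0 .
\]
The algorithm finds the pieces of $h$ and then the time that $F$ spends on each.

\medskip
\noindent\textbf{Algorithm 1.}
\begin{enumerate}
\item Start a stack with the entry $(n,0)$. For $i=n-1,\dots,1$, pop while the top entry $(j,u)$ has $u_{ij}\le u$, and then push $(i,u_{ij})$, where $j$ is the shop now on top.
\item Set $d_{n+1}=0$ and $d_1=B$. For $j=n,\dots,2$, set $d_j=d_{j+1}$ if shop $j$ is not on the stack. Otherwise let $(j,u)$ be its entry and $(i,v)$ the entry just above it, and set
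\[
d_j=\min\Big\{B,\ d_{j+1}+\frac{b_j}{r_j}\ln\frac{1-r_ju}{1-r_jv}\Big\}.
\]
\item Set $\alpha_1=1$ and obtain $\alpha_2,\dots,\alpha_n$ from~\eqref{eq:alpha}. Divide all of them by the total mass $\sum_j\alpha_j\frac{b_j}{r_j}\big(e^{r_jd_j/b_j}-e^{r_jd_{j+1}/b_j}\big)$. Set $\lambda=\alpha_1b_1e^{r_1B/b_1}/r_1$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We claim that after shop $i$ is pushed, the stack lists the linear pieces of $\max_{k\ge i}\ell_k$ on $[0,\infty)$, each by its shop and its left endpoint. This is true for $i=n$. For $i<n$, the function $\ell_i-\max_{k>i}\ell_k$ is negative at $0$ and increases strictly to $\infty$, so it has one zero $z>0$. The new envelope is the old one up to $z$, and $\ell_i$ afterwards. An old piece $(j,u)$ disappears exactly when $z\le u$, that is, when $u_{ij}\le u$. The piece $(n,0)$ always survives, and the last surviving piece contains $z$, so $z=u_{ij}$ for its shop $j$. The claim follows.

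By Lemma~\ref{lem:curve}, $d_j-d_{j+1}$ is the length of time for which shop $j$ is tight. This is zero if $\ell_j$ contributes no piece to $h$. A piece $[u,v]$ of a shop $j\ge2$ has $v<1/r_j$, since $\ell_1>\ell_j$ from $1/r_j$ on. The solution of $F'=h(F)$ crosses this piece in time
\[
\int_u^v\frac{\mathrm{d}s}{\ell_j(s)}=\frac{b_j}{r_j}\ln\frac{1-r_ju}{1-r_jv},
\]
and it takes the pieces in order until time $B$. So Step~2 is correct. Step~3 is correct by Theorem~\ref{thm:main}(b) and because $\lambda r_1=K=g(B)$. Each shop is pushed once and popped at most once, so time and space are linear.
\end{proof}

\subsection{Optimal Strategy of Nature}

A probability distribution $\bq$ on $(0,\infty]$ is \emph{optimal for nature} if $\int c_j(x,y)/\OPT(y)\ud\bq(y)\ge\lambda$ for every action $(j,x)$. By Theorem~\ref{thm:main}(a), no distribution guarantees more. The following theorem, proved in Appendix~\ref{app:nature}, says that $w$ is nature's optimal strategy up to a reweighting.

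\begin{theorem}\label{thm:nature}
The measure $\mathrm{d}\bq^*=\lambda\,\OPT\ud w$ is optimal for nature, and every optimal strategy of nature agrees with it on $(0,B)$. It consists of an atom $q_\infty$ at $\infty$ and the density $\beta_jye^{-r_jy/b_j}$ on each $(d_{j+1},d_j)$, where
\[
\beta_1=\frac{q_\infty r_1}{Bb_1}e^{r_1B/b_1},\qquad
\frac{b_j}{r_j}\beta_je^{-r_jd_j/b_j}=\frac{b_{j-1}}{r_{j-1}}\beta_{j-1}e^{-r_{j-1}d_j/b_{j-1}}\quad(j=2,\dots,n).
\]
\end{theorem}

\section{CONCLUSIONS}

The solution of \texttt{MSR} is governed by the equation $F'=\max_j(1-r_jF)/b_j$. The line attaining the maximum names the shop, the times at which that line changes are the breakpoints, and the optimal ratio is $1/(r_1F(B))$. Ai et al.\ leave open how to compute the breakpoints when shops charge entry fees. It would be interesting to see whether constructing nature's strategy first also helps there.

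\appendix

\section{PROOF OF THEOREM 1}\label{app:main}

\subsection{Proof of Lemma~\ref{lem:curve}}

On $[0,1/r_1)$ the envelope $h$ is continuous, positive and strictly decreasing, with $h(0)=1/b_n$. So the increasing function $u\mapsto\int_0^u\mathrm{d}v/h(v)$ exceeds $b_n/r_1=B$ before $u$ reaches $1/r_1$. Let $F$ be its inverse on $[0,B]$. Then $F(0)=0$, and $F'=h(F)$ is continuous, positive and strictly decreasing. The inequality $F'\ge\ell_j(F)$ is the same as $r_jF+b_jF'\ge1$, and at each time it is an equality for some $j$.

Let $d_j$ be the supremum of the times $x$ at which $(k,x)$ is tight for some $k\ge j$, with $\sup\emptyset=0$. Then $B=d_1\ge\dots\ge d_{n+1}=0$. Suppose that $(j,x)$ is tight, so $x\le d_j$. For $k>j$, the function $\ell_j(F)-\ell_k(F)$ is strictly increasing, because $r_j/b_j<r_k/b_k$, and it is nonnegative at $x$. So shop $k$ is not tight after time $x$, and $d_{j+1}\le x$. Thus shop $j$ can be tight only in $[d_{j+1},d_j]$. At a time in $(d_{j+1},d_j)$ this rules out every other shop, so shop $j$ is tight. \qed

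\subsection{Proof of Lemma~\ref{lem:bound}}

For $x\in[0,B]$, definition~\eqref{eq:w} gives $\int\min\{x,y\}\ud w(y)=\int_0^xw([t,\infty])\ud t=F(x)$. Hence
\[
\int\OPT\ud w=r_1F(B)=\frac1\lambda,\qquad \int c_j(x,y)\ud w(y)=r_jF(x)+b_jF'(x).
\]
An action $(j,x)$ with $x>B$ costs the same as $(j,B)$ when $y<B$, and strictly more when $y=\infty$. So its integral is strictly larger than that of $(j,B)$. Altogether,
\begin{equation}\label{eq:key}
\int c_j(x,y)\ud w(y)\ge1\quad\text{for every action, with equality exactly for the tight ones.}
\end{equation}
Averaging over $\bp$ by Tonelli's theorem,
\begin{equation}\label{eq:chain}
1\ \le\ \int C(\bp,y)\ud w(y)\ \le\ \Lambda(\bp)\int\OPT\ud w\ =\ \frac{\Lambda(\bp)}{\lambda}.
\end{equation}
This is the lower bound.

If $\Lambda(\bp)=\lambda$, both inequalities in~\eqref{eq:chain} are equalities. The first gives (i). The second gives $C(\bp,y)=\lambda\,\OPT(y)$ for $w$-almost every $y$, hence on a dense subset of $(0,B)$. For $y\in(0,B]$, let $y'\uparrow y$ within this subset. Then $\lambda r_1y\ge C(\bp,y)\ge C(\bp,y')=\lambda r_1y'\to\lambda r_1y$, which gives (ii).

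Conversely, assume (i) and (ii). Since $X\le B$ almost surely, $C(\bp,y)$ is constant for $y\ge B$, and so $C(\bp,y)=(K/r_1)\OPT(y)$ for all $y$. Both inequalities in~\eqref{eq:chain} are then equalities, and $\Lambda(\bp)=K/r_1=\lambda$. \qed

\subsection{Proof of Lemma~\ref{lem:solve}}

Split the cost of any strategy into rent and purchase:
\begin{equation}\label{eq:split}
C(\bp,y)=\int_0^y\E\big[r_J\one[X>t]\big]\ud t+\E\big[b_J\one[X\le y]\big].
\end{equation}
Assume (i) and (ii). On $(0,B]$, the left side and the rent term are Lipschitz and tend to $0$ as $y\to0$, so the same holds for the purchase term. Since $b_J\ge b_n>0$, it also holds for $\Pr[X\le y]$. Thus $X$ has a density on $[0,B]$ and almost surely avoids the breakpoints. By (i) and Lemma~\ref{lem:curve}, almost surely $J=j$ when $X\in(d_{j+1},d_j)$.

It therefore suffices to consider strategies that draw $X$ from a density $g/b$ on $[0,B]$ and use shop $j$ on $(d_{j+1},d_j)$. All of them satisfy (i). For them, \eqref{eq:split} becomes
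\[
C(\bp,y)=\int_0^y\Big(\int_t^B\rho(x)g(x)\ud x+g(t)\Big)\ud t .
\]
So (ii) holds if and only if $g(t)=K-\int_t^B\rho(x)g(x)\ud x$ for almost every $t$. After a change on a null set, this says that $g$ is continuous, $g(B)=K$, and $g'=(r_j/b_j)g$ on each $(d_{j+1},d_j)$. The only such function is~\eqref{eq:g}. Exactly one value of $K$, which is positive, makes $g/b$ a probability density. \qed

\section{PROOF OF THEOREM 3}\label{app:nature}

Since $\int\OPT\ud w=1/\lambda$, the measure $\bq^*$ has total mass $1$, and it is optimal by~\eqref{eq:key}. Differentiating $r_jF+b_jF'=1$ shows that $F'(y)=\gamma_je^{-r_jy/b_j}$ on $[d_{j+1},d_j]$ for some constant $\gamma_j$. On the interior of this interval $w$ has density $-F''$, so $\bq^*$ has the stated density with $\beta_j=\lambda r_1\gamma_jr_j/b_j$. The two relations follow from $q_\infty=\lambda r_1BF'(B)$ and from the continuity of $F'$ at $d_j$.

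Now let $\bq$ be any optimal strategy. Put $\mathrm{d}\tilde w=\mathrm{d}\bq/(\lambda\,\OPT)$ and, for $x\in[0,B]$,
\[
\tilde F(x)=\int\min\{x,y\}\ud\tilde w(y)=\int_0^x\tilde w([t,\infty])\ud t\le\frac1{\lambda r_1}.
\]
Every action has $\int c_j(x,y)\ud\tilde w(y)\ge1$, and by Theorem~\ref{thm:main}(a) the average of this quantity under $\bp^*$ is $1$. Since $p_j^*>0$ on $(d_{j+1},d_j)$, we get $r_j\tilde F+b_j\tilde F'=1$ almost everywhere on that interval. So the absolutely continuous function $D=\tilde F-F$ satisfies $D(0)=0$ and $D'=-\rho D$ almost everywhere, which forces $D=0$. The tails of $\tilde w$ and $w$ therefore agree almost everywhere on $(0,B]$, and everywhere there by left continuity. Hence $\bq=\bq^*$ on $(0,B)$. \qed

\end{document}
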